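\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbf C}
\newcommand{\bF}{\mathbf F}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\GG}{\mathbf G}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\q}{\mathfrak q}
\newcommand{\KKK}{\mathrm{K3}}
\newcommand{\trans}{\mathrm{trans}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PSL}{PSL}
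\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The special Debarre--Voisin fourfold by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Song used computer algebra to describe the Debarre--Voisin fourfold and the Peskine variety of the trivector invariant under $\PSL(2,\bF_{11})$. We give a short proof of the whole of Song's theorem that needs no computer. Three Plücker relations show that the fourfold is smooth. Three Pfaffians reduce the count of the singular points of the Peskine variety to $55=11\cdot\deg\Gr(2,5)$. The remaining assertions follow from a description of the Picard lattice in terms of the ternary Golay code.
\end{abstract}

\maketitle

\section{Introduction}

Mongardi \cite{Mon} proved that $11$ is the largest prime order of a symplectic automorphism of a hyperkähler fourfold of $\KKK^{[2]}$-type. The bound is attained by a variety of lines on a cubic fourfold \cite{Mon} and by a double EPW sextic \cite{DM}, both acted on by the simple group $\GG\coloneqq\PSL(2,\bF_{11})$ of order $660$. Song \cite{Song} found a third example in the family of Debarre and Voisin \cite{DV}.

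A trivector $\sigma\in\bw3V_{10}^\vee$ on a complex vector space of dimension $10$ determines a \emph{Debarre--Voisin variety} and a \emph{Peskine variety},
\[
X_6^\sigma\coloneqq\{[V_6]\in\Gr(6,V_{10}):\sigma|_{V_6}=0\},\qquad
X_1^\sigma\coloneqq\{[v]\in\bP(V_{10}):\rk\sigma(v,-,-)\le6\}.
\]
The first carries the Plücker polarization $H$. Take for $V_{10}$ the irreducible representation of $\GG$ of dimension $10$ on which involutions have trace $-2$. It has an invariant trivector $\sigma_0$, unique up to a scalar. Put $X\coloneqq X_6^{\sigma_0}$.

\begin{theorem}[Song]\label{thm:main}\leavevmode
\begin{enumerate}
\item (Proposition~\ref{prop:smooth}) $X$ is a smooth fourfold.
\item (Proposition~\ref{prop:55}) The singular locus of $X_1^{\sigma_0}$ is a single $\GG$-orbit of $55$ points.
\item (Proposition~\ref{prop:aut}) $\GG$ is the full group $\Aut^s_H(X)$ of symplectic automorphisms of $(X,H)$.
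\item (Proposition~\ref{prop:pic}) The lattice $\Pic(X)$ has rank $21$ and is generated by $55$ classes of square $-2$. Of these, $21$ form a basis with Gram matrix given by \eqref{eq:gram}. With $L_{11}\coloneqq\begin{psmallmatrix}2&1\\1&6\end{psmallmatrix}$, one has
\begin{gather*}
H^2_\trans(X)\simeq L_{11},\qquad
H^2(X,\bZ)^\GG=H^2_\trans(X)\oplus\bZ H\simeq L_{11}\oplus(22),\\
\Pic(X)\simeq U\oplus E_8(-1)^{\oplus2}\oplus L(-1)
\end{gather*}
for $L=\begin{psmallmatrix}2&1&0\\1&2&1\\0&1&8\end{psmallmatrix}$ and also for $L=L_{11}\oplus(2)$.
\item (Proposition~\ref{prop:unique}) A polarized fourfold of $\KKK^{[2]}$-type, of square $22$ and divisibility $2$, with a symplectic automorphism of order $11$ is isomorphic to $(X,H)$. In particular, no other Debarre--Voisin fourfold has such an automorphism.
\item (Propositions~\ref{prop:hilb} and~\ref{prop:disc}) $X$ is birational to the Hilbert square of a K3 surface. It is Hassett special of every possible discriminant $d\ge24$, that is, of every $d\ge24$ with $d\equiv0,2,6,8,10,18\pmod{22}$.
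\end{enumerate}
\end{theorem}

In (5), the automorphism preserves the polarization, as it does in the corresponding proposition of \cite{Song}.

The proof in \cite{Song} relies on a computer for the Jacobian criterion on the $120$ charts of $\Gr(3,10)$, for the ideal and the coordinates of the singular points, for the intersection numbers of $55$ divisors, and for the isometry group of a lattice of rank $20$. It also checks the discriminants below $644$ separately. The example was later considered by Wawak \cite{Waw}, within a computer classification based on that of Höhn and Mason \cite{HM}. Huchala and Yae \cite{HY} recovered the Picard rank from a Jacobian ring, quoting the smoothness from \cite{Song}.

Our proof uses two descriptions. The first is the cyclic expression
\[
\sigma_0=\sum_{i\in\bZ/10}x_i\wedge x_{i+1}\wedge x_{i+3},
\]
in which (1) and (2) each come down to three equations and their shifts. The second is formula \eqref{eq:pic}, which presents $\Pic(X)$ as a lattice of vectors of Eisenstein integers lying over the ternary Golay code. The $55$ classes become $55$ codewords, and we never have to construct or intersect divisors.

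Several ideas are borrowed. The two local smoothness criteria are those of Benedetti and Song \cite{BS}; we include proofs. Gluing a coinvariant lattice into a Niemeier lattice is Kond\=o's method \cite{Kon}. Mongardi \cite{Mon} applied it in order $11$, realized the coinvariant lattice inside the Niemeier lattice of type $A_2^{12}$, and listed the invariant lattices. Lemma~\ref{lem:niemeier} is essentially his result; we reprove it with a complement that leaves only one Niemeier lattice to consider. The use of the Torelli theorem in (5) follows \cite{DM,Song}, and the use of a universal quaternary form in (6) follows \cite{Song}. As inputs we take only the theorem of Debarre and Voisin and standard general results, which are stated where they are needed.

\subsection*{Notation}
We write $V=V_{10}$ and $\zeta=e^{2\pi i/11}$, and $\q$ is the Beauville--Bogomolov--Fujiki form. For an even lattice $S$, we denote by $D(S)=S^\vee/S$ its discriminant form and by $\widetilde\OO(S)$ the group of isometries acting trivially on $D(S)$. A \emph{root} of a definite lattice is a vector of square $\pm2$.

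\section{The special trivector}

On elements of order $1,2,3,5,6,11$, the character of $V$ is $10,-2,1,0,1,-1$, so that of $\bw3V^\vee$ is $120,8,3,0,-1,-1$. The numbers of these elements are $1,55,110,264,110,120$. Hence the invariant trivectors form a line, spanned by $\sigma_0$.

Let $P=\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$ and $R=\begin{psmallmatrix}6&0\\0&2\end{psmallmatrix}$. These elements of $\GG$ have orders $11$ and $5$, and $PR=RP^4$.

\begin{proposition}
There is a basis $(e_i)_{i\in\bZ/10}$ of $V$, with dual basis $(x_i)$, such that
\begin{equation}\label{eq:sigma}
Pe_i=\zeta^{2^i}e_i,\qquad Re_i=e_{i+2},\qquad
\sigma_0=\sum_{i\in\bZ/10}x_i\wedge x_{i+1}\wedge x_{i+3}.
\end{equation}
\end{proposition}

\begin{proof}
Since $P$ has trace $-1$, its eigenvalues are the ten numbers $\zeta^{2^i}$. We can therefore satisfy the first two conditions with a basis that is orthonormal for a $\GG$-invariant Hermitian form. Among the $3$-element subsets of $\bF_{11}$, exactly $\binom{11}3/11=15$ have sum zero. Five of them contain $0$, and the other ten are the sets $2^i\{1,2,8\}$. Thus $\sigma_0=\sum\lambda_i\,x_i\wedge x_{i+1}\wedge x_{i+3}$ with $\lambda_{i+2}=\lambda_i$.

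By Schur's lemma, $\|\sigma_0(v,-,-)\|^2$ is proportional to $\|v\|^2$. Taking $v=e_0$ and $v=e_1$ gives $|\lambda_0|^2+2|\lambda_1|^2=|\lambda_1|^2+2|\lambda_0|^2$, so both coefficients are nonzero. Choose $s,t$ with $st^2=\lambda_0$ and $s^2t=\lambda_1$, and multiply the even $x_i$ by $s$ and the odd $x_i$ by $t$.
\end{proof}

Every equation deduced from this expression of $\sigma_0$ remains valid when all indices are shifted by the same element of $\bZ/10$. We use this constantly.

\section{The Debarre--Voisin fourfold}

\begin{lemma}\label{lem:V3}
No subspace $V_3\subset V$ of dimension $3$ satisfies $\sigma_0(V_3,V_3,V)=0$.
\end{lemma}

\begin{proof}
Suppose that $V_3$ does, and let $[ijk]$ be its Plücker coordinates. The form
\[
\sigma_0(e_0,-,-)=x_1\wedge x_3+x_2\wedge x_9+x_7\wedge x_8
\]
vanishes on $V_3$. Multiplying by $x_b$, we get $[b13]+[b29]+[b78]=0$ for every $b$.

For $b=0$, this says that the numbers $t_i=[i,i+1,i+3]$ satisfy $t_i+t_{i-1}+t_{i-3}=0$. The polynomial $1+z+z^3$ has no zero on the unit circle, since $z$ and $z^3$ would both be primitive cube roots of unity. This circulant system is therefore invertible, and all $t_i$ vanish.

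Put $a_i=[i,i+1,i+2]$ and $c_i=[i,i+1,i+4]$. The other values of $b$ give, in turn:
\[
\begin{array}{c|l|l}
b&\text{relation}&\text{consequence, after a shift}\\\hline
1&[912]=-[781]&[023]=-c_8\\
2&[782]=[123]&[015]=a_4\\
8&[813]=[892]&[035]=c_0\\
9&[913]=-[789]&[024]=-a_8\\
4&[478]=[924]-[134]&[034]=2c_5\\
3&[378]=[923]&[045]=2c_1\\
5&[925]=[135]+[578]&[036]=-a_0-c_4\\
6&[136]=[692]-[678]&[025]=-2a_5-c_9\\
7&[137]=[792]&[026]=-2a_1-c_5
\end{array}
\]
We have now met all twelve shift classes of triples. So it is enough to prove that all $a_i$ and $c_i$ vanish, for then every Plücker coordinate is zero, which is absurd.

Apply the Plücker relation $[0ij][0kl]-[0ik][0jl]+[0il][0jk]=0$ with $ijkl=2489$, $1345$ and $1589$. By shifting, $[018]=-c_6$, $[019]=a_9$, $[028]=-a_6$, $[029]=0$, $[049]=a_3$, $[058]=c_5$, $[059]=2c_6$ and $[089]=a_8$. We obtain
\[
a_8^2=a_3a_6,\qquad c_0^2=2a_4c_5,\qquad 2c_6^2+a_9c_5+a_4a_8=0.
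\]
Let $\alpha=\max|a_i|$ and $\gamma=\max|c_i|$. By the first equation, the set of $i$ with $|a_i|=\alpha$ is stable under subtracting $5$ and $2$, so it is all of $\bZ/10$. The other two equations then give
\[
2\alpha\gamma\le\gamma^2\qquad\text{and}\qquad2\gamma^2\le\alpha\gamma+\alpha^2.
\]
If $\gamma>0$, then $\alpha\le\gamma/2$ and $2\gamma^2\le\frac34\gamma^2$, which is false. So $\gamma=0$, and the third equation gives $\alpha=0$.
\end{proof}

\begin{proposition}\label{prop:smooth}
$X$ is a smooth hyperkähler fourfold of $\KKK^{[2]}$-type, and $H$ has square $22$ and divisibility $2$. The group $\GG$ embeds in $\Aut^s_H(X)$.
\end{proposition}

\begin{proof}
Debarre and Voisin \cite{DV} proved the first sentence for a general trivector. By properness and deformation invariance, it suffices to show that the section defining $X$ is transverse at each $[V_6]\in X$. Its differential is
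\[
V_6^\vee\otimes V/V_6\longrightarrow\bw3V_6^\vee,\qquad
\xi\otimes w\longmapsto\xi\wedge\sigma_0(w,-,-)|_{V_6}.
\]
Suppose that $0\ne\tau\in\bw3V_6$ annihilates the image. Then every contraction $\iota_\xi\tau$ lies in the kernel $K$ of $\sigma_0\colon\bw2V\to V^\vee$. By the classification of trivectors in dimension $6$ (see \cite{Gur}), there is a basis $(u_i)$ of $V_6$ in which $\tau$ is one of
\[
u_{123},\qquad u_{123}+u_{456},\qquad u_{124}+u_{135}+u_{236},\qquad u_{123}+u_{145},
\]
where multiple indices denote wedge products. In the first three cases, $K$ contains $u_{12},u_{13},u_{23}$, contrary to Lemma~\ref{lem:V3}. In the last case, $K$ contains $u_1\wedge W$, where $W=\langle u_2,\dots,u_5\rangle$. The kernel of $\sigma_0\colon\bw2W\to(V/V_6)^\vee$ has dimension at least $2$, so it contains a nonzero point $w\wedge w'$ of the Plücker quadric. Then $\langle u_1,w,w'\rangle$ contradicts Lemma~\ref{lem:V3}.

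The element $P$ fixes only finitely many points of $\Gr(6,V)$, so it acts nontrivially on $X$. As $\GG$ is simple and nonabelian, it acts faithfully on $X$ and trivially on the line $H^{2,0}(X)$.
\end{proof}

\section{The Peskine variety}

For $v=\sum v_ie_i$, put $\omega_v=\sigma_0(v,-,-)$. By \eqref{eq:sigma},
\begin{equation}\label{eq:omega}
\omega_v(e_i,e_{i+k})=v_{i+3},\ \ v_{i-1},\ \ -v_{i+1},\ \ 0,\ \ 0
\qquad\text{for }k=1,2,3,4,5.
\end{equation}
The equations of $X_1^{\sigma_0}$ are the $8\times8$ Pfaffians of $\omega_v$. Let $Z\subset X_1^{\sigma_0}$ be the closed subset where $\rk\omega_v\le4$.

\begin{proposition}\label{prop:55}
The set $Z$ has $55$ points, permuted transitively by $\langle P,R\rangle$ and hence by $\GG$. It is the singular locus of $X_1^{\sigma_0}$.
\end{proposition}

\begin{proof}
Let $[v]\in Z$. The Pfaffians of \eqref{eq:omega} on the index sets $012567$, $012456$ and $012356$ give
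\begin{gather}
v_4v_8^2=v_3^2v_9,\label{eq:A}\\
v_3^3+v_1v_3v_8+v_2v_8v_9=0,\label{eq:B}\\
v_8(v_3v_5-v_0v_9-v_1v_4)=v_3^2v_4.\label{eq:C}
\end{gather}

\emph{Step 1: no coordinate of $v$ vanishes.} By \eqref{eq:B}, $v_i=0$ implies $v_{i+5}=0$. If some coordinate vanishes, we may therefore assume $v_4=v_9=0$. Then \eqref{eq:C} gives $v_3v_5v_8=0$, so $v_3=0$ or $v_5=0$, and two consecutive coordinates vanish. But \eqref{eq:B} also shows that $v_i=v_{i+1}=0$ implies $v_{i+2}=0$, so $v=0$, a contradiction. In particular, the projective set $Z$ misses a hyperplane, so it is finite.

\emph{Step 2: reduction to five variables.} Let $V^\pm$ be the eigenspaces of the involution $e_i\mapsto e_{i+5}$. We claim that exactly one of the eleven vectors $P^jv$ lies in $V^+$.

Put $r_i=v_i/v_{i+5}$ and $r=r_3$. Equation \eqref{eq:A} says that $r_{i+1}=r_i^2$. Since $r_8=r^{-1}$, we get $r^{33}=1$. Now $P$ multiplies $r$ by a primitive eleventh root of unity, so exactly one $P^jv$ has $r^3=1$. Replace $v$ by this vector; we must show that $r=1$.

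We have $r_i=r$ for odd $i$ and $r_i=r^2$ for even $i$. With $(A,B,C)=(v_8^3,\ v_3v_6v_8,\ v_3v_4v_7)$, equation \eqref{eq:B} and its shift by $5$ read
\[
A+rB+r^2C=0,\qquad A+B+C=0.
\]
If $r\ne1$, they give $B=rA$, that is, $v_6=v_8$. The same argument applies to all shifts, so $v_{i+2}=v_i$ for all $i$. Then \eqref{eq:C} becomes $2v_0^2v_1=0$, contrary to Step~1. This proves the claim: $Z$ is the disjoint union of the eleven translates of $Z^+\coloneqq Z\cap\bP(V^+)$.

\emph{Step 3: $Z^+$ has five points.} Let now $v$ be any nonzero vector of $V^+$. The involution preserves $\omega_v$, so $\omega_v$ is the direct sum of its restrictions $\omega_v^\pm$ to $V^\pm$. Neither is zero, because
\[
\omega_v(e_i\pm e_{i+5},\,e_{i+1}\pm e_{i+6})=2v_{i+3}.
\]
Thus $[v]\in Z^+$ if and only if both have rank $2$. The identity
\[
\omega_v^+\wedge\omega_v^+=\iota_v(\sigma_0|_{V^+}\wedge\omega_v^+)
\]
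shows that $\omega_v^+$ has rank $2$ if and only if the top-degree form $\sigma_0|_{V^+}\wedge\omega_v^+$ vanishes. This is one linear equation in $v$. Hence the injective linear map $v\mapsto\omega_v^-$ identifies $Z^+$ with the intersection of $\Gr(2,5)\subset\bP^9$ and a linear space of dimension at least $3$. This Grassmannian has codimension $3$ and degree $5$, and $Z^+$ is finite. Therefore $1\le|Z^+|\le5$.

The element $R$ preserves $Z^+$. Its fixed points in $\bP(V^+)$ are given by $v_i=\lambda^i$ with $\lambda^5=1$, and there the left side of \eqref{eq:B} is $2\lambda^4+\lambda^2\ne0$. So $Z^+$ is one $R$-orbit of five points, and the first assertion follows.

\emph{Step 4: the singular locus.} Suppose that $\omega_v$ has rank $6$, and choose a complement $V'$ of $\bC v$. Near $[v]$, the Peskine variety is the inverse image of the variety of forms of rank at most $6$ under the map
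\[
V'\longrightarrow\bw2(V')^\vee,\qquad u\longmapsto\omega_{v+u}|_{V'}.
\]
That variety is smooth of codimension $3$ at $\omega_v|_{V'}$, with conormal space $\bw2W$, where $W=V'\cap\ker\omega_v$ has dimension $3$. If the map were not transverse to it, some nonzero $w\wedge w'\in\bw2W$ would satisfy $\sigma_0(V',w,w')=0$, and $\langle v,w,w'\rangle$ would contradict Lemma~\ref{lem:V3}. So $X_1^{\sigma_0}$ is smooth of dimension $6$ away from the finite set $Z$. At a point of $Z$, every $8\times8$ Pfaffian has zero differential, so the point is singular.
\end{proof}

\section{Automorphism group and Picard group}

We use the following facts about projective fourfolds $Y,Y'$ of $\KKK^{[2]}$-type.
\begin{itemize}
\item The lattice $H^2(Y,\bZ)$ is even, of signature $(3,20)$ and discriminant $2$. The group $\Aut(Y)$ acts faithfully on it \cite[Proposition~4.1]{Deb}.
\item No class of square $-2$ in $\Pic(Y)$ is orthogonal to an ample class \cite[Theorem~5.1]{DMa}.
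\item (Torelli theorem.) If there is a Hodge isometry $H^2(Y,\bZ)\simeq H^2(Y',\bZ)$, then $Y$ and $Y'$ are birational. If it takes an ample class to an ample class, it is induced by an isomorphism \cite[Theorem~1.3 and Section~9]{Mar}.
\end{itemize}
From \cite{Nik} we use the description of even overlattices by isotropic subgroups of the discriminant form, and Milgram's formula: the discriminant form determines the difference $n_+-n_-$ of the signature modulo $8$. We call this residue the signature of the form. There are two discriminant forms on $\bZ/11$, those of $L_{11}(\pm1)$, with signatures $\pm2$. There are two on $\bZ/2$, with signatures $\pm1$.

\subsection{The Golay code}
The facts in this paragraph and the next can be found in \cite[Chapters 3, 10 and 16]{CS}. The ternary Golay code $C\subset\bF_3[t]/(t^{11}-1)$ is the ideal generated by
\[
f=-1+t^2-t^3+t^4+t^5.
\]
Its words have positions indexed by $\bF_{11}$. It has minimum weight $5$ and contains $\one=(1,\dots,1)$. Adding the coordinate $c_\infty=-\sum c_j$ gives the extended code. The permutations underlying the monomial automorphisms of the extended code form the sharply $5$-transitive group $M_{12}$.

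Let $\rho=e^{\pi i/3}$, $\cE=\bZ[\rho]$ and $\theta=1+\rho$, so that $\cE/\theta=\bF_3$ and $\rho$ reduces to $-1$. With the quadratic form $\frac23|z|^2$, the lattice $\theta\cE$ is $A_2$ and $\cE$ is its dual. The vectors of $\cE^{12}$ that reduce to a word of the extended code form an even unimodular lattice $N$ with root system $A_2^{12}$. By Niemeier's classification, a positive definite even unimodular lattice of rank $24$ is determined by its root system, which is empty or of rank $24$. Only $A_1^{24}$ and $A_2^{12}$ have eleven or more components.

Call a word of $C$ \emph{special} if its nonzero entries are $1,1,1,-1,-1$ in some order.

\begin{lemma}\label{lem:words}
There are $55$ special words. They are the images of $f$ under the permutations $j\mapsto aj+b$ of $\bF_{11}$ with $a$ a nonzero square.
\end{lemma}

\begin{proof}
These $55$ permutations preserve $C$, because the nonzero squares are the powers of $3$ and $c(t^3)=c(t)^3$. As $-1$ is not a square, they act simply transitively on unordered pairs. So each pair of positions carries the two entries $-1$ of exactly one image of $f$. Suppose that two distinct special words $c,c'$ have the same such pair. Since $c-c'$ has weight at least $5$, their entries $1$ occupy disjoint positions. Then $c+c'-\one$ has weight $3$, which is impossible.
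\end{proof}

Let $M\subset\cE^{11}$ be the group of vectors that reduce to a word of $C$. For $z\in M$, put
\[
s(z)=\sum z_j,\qquad n(z)=\sum|z_j|^2,\qquad d(z)=\tfrac23\bigl(11\,n(z)-|s(z)|^2\bigr).
\]
The translation $\pi\colon j\mapsto j+1$ acts on $N$. Its invariant lattice $F$ consists of the vectors $(a,b,\dots,b)$ with $a\equiv b\pmod\theta$, where $a$ is in position $\infty$. In particular, $F$ contains $A_2$. The orthogonal complement of $F$ is
\[
S_0=\{z\in M:s(z)=0\}.
\]
Since $N$ is unimodular, $S_0^\vee$ is the orthogonal projection of $N$. It consists of the vectors $z^\circ=z-\frac1{11}s(z)\one$ with $z\in M$, and $z^\circ$ has square $d(z)/11$. The map $z^\circ\mapsto s(z)$ identifies $D(S_0)$ with the field $\cE/11=\bF_{121}$. Finally, put
\[
\eta=3+2\rho,\qquad\text{so that }|\eta|^2=19.
\]

\begin{lemma}\label{lem:S0}\leavevmode
\begin{enumerate}
\item $D(S_0)$ is the anisotropic plane over $\bF_{11}$. Its elements of square $2/11$ form one $\OO(S_0)$-orbit, which contains $\eta$.
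\item $\widetilde\OO(S_0)$ embeds in the symmetric group $\mathfrak S_{11}$ and has order at most $660$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $3d(z)\equiv-2|s(z)|^2\pmod{11}$, so the form is a nonzero multiple of the norm of $\bF_{121}$. The elements of square $2/11$ are the twelve elements of norm $-3\equiv19$. The twelve numbers $\rho^j\eta$ and $\rho^j\bar\eta$ are distinct, and they remain so modulo $11$ because $2\sqrt{19}<11$. Multiplication by $\rho$ and complex conjugation are isometries of $S_0$, so these elements form one orbit.

(2) An element of $\widetilde\OO(S_0)$ extends to $N$ by the identity on $F$. The extension permutes the twelve coordinate planes, since these are spanned by the components of the root system. As it fixes every $(a,b,\dots,b)$, it is a plain permutation of the positions in $\bF_{11}$, and it preserves $C$. So $\widetilde\OO(S_0)$ permutes the $55$ special words. The stabilizer of a special word acts faithfully on its support, by sharp $5$-transitivity, and thus embeds in $\mathfrak S_3\times\mathfrak S_2$. The order is at most $55\cdot12=660$.
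\end{proof}

\begin{lemma}\label{lem:niemeier}
Let $S$ be a positive definite even lattice of rank at most $20$ without roots. If some $g\in\widetilde\OO(S)$ of order $11$ fixes no nonzero vector, then $S\simeq S_0$.
\end{lemma}

\begin{proof}
The lattice $S^\vee$ is a torsion-free $\bZ[\zeta]$-module of rank $r\in\{1,2\}$, and $D(S)$ is a quotient of $S^\vee/(1-g)S^\vee\simeq\bF_{11}^r$.

Suppose that $r=2$. The form $D(S)$ has signature $4$ and is a sum of at most two forms on $\bZ/11$. So it is a sum of two equal forms, which is the anisotropic plane. Therefore $D(S)\simeq D(S_0)$, and we can glue $S$ to $F$ to obtain an even unimodular lattice $N'$ of rank $24$. Extend $g$ by the identity on $F$.

No root of $N'$ is orthogonal to $F$, so a general vector of $F\otimes\bR$ lies in an open Weyl chamber. Hence $g$ permutes a system of simple roots, nontrivially since the roots span. A connected Dynkin diagram has no automorphism of order $11$, so there are at least eleven components. Since $N'\supset F\supset A_2$, we get $N'\simeq N$. Now $\OO(N)\subset\OO(A_2)\wr\mathfrak S_{12}$ has order not divisible by $11^2$. By Sylow's theorem, $\langle g\rangle$ is conjugate to $\langle\pi\rangle$, so $S\simeq S_0$.

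If $r=1$, the previous case gives $S\oplus S\simeq S_0$. Then $\widetilde\OO(S_0)\subset\mathfrak S_{11}$ contains $\langle g\rangle\times\langle g\rangle$, which is impossible.
\end{proof}

\subsection{Automorphisms of order eleven}

\begin{proposition}\label{prop:unique}
Let $(Y,h)$ be a polarized fourfold of $\KKK^{[2]}$-type, of square $22$ and divisibility $2$. Let $g$ be a symplectic automorphism of order $11$ that fixes $h$. Then
\[
H^2(Y,\bZ)^g=H^2_\trans(Y)\oplus\bZ h,\qquad H^2_\trans(Y)\simeq L_{11},
\]
and there is an isometry
\begin{equation}\label{eq:pic}
\Pic(Y)\simeq\{z\in M:s(z)=k\eta\text{ for some }k\in\bZ\},\qquad
\q(z)=\tfrac23\bigl(2k^2-n(z)\bigr),
\end{equation}
under which $h=\eta\one$ and $\q(h,z)=2k$. Moreover, $(Y,h)\simeq(X,H)$.
\end{proposition}

\begin{proof}
Put $\Lambda=H^2(Y,\bZ)$, $T=\Lambda^g$ and $S=T^\perp$. The lattice $S$ lies in $\Pic(Y)\cap h^\perp$, so it is negative definite, of rank at most $20$, and has no roots. Since $\Lambda^\vee=\Lambda+\bZ\frac h2$, the projection $\Lambda\to S^\vee$ is onto. If $\varphi\in\OO(\Lambda)$ is the identity on $T$ and $x\in S^\vee$ is the projection of $\lambda\in\Lambda$, then $\varphi x-x=\varphi\lambda-\lambda\in S$. Thus
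\begin{equation}\label{eq:restrict}
\{\varphi\in\OO(\Lambda):\varphi|_T=\mathrm{Id}\}\subset\widetilde\OO(S).
\end{equation}
Lemma~\ref{lem:niemeier} now gives $S\simeq S_0(-1)$.

The group $\Lambda/(T\oplus S)$ is isomorphic to $D(S)\simeq\bF_{11}^2$ and embeds in $D(T)$. So $T$ has rank $3$ and discriminant $242$, and the form induced on $T/11T$ has rank one. The vector $h$ is isotropic for that form, hence lies in its radical. As $h$ has divisibility $2$, we get $\q(h,T)\subset22\bZ$. Therefore $T=T'\oplus\bZ h$, where $T'$ has rank $2$ and discriminant $11$. Since $T'\otimes\bC=H^{2,0}\oplus H^{0,2}$, the lattice $T'$ is positive definite and equals $H^2_\trans(Y)$. Its reduced form can only be $L_{11}$.

The overlattice $\Lambda$ of $T\oplus S$ is given by the graph of an anti-isometry
\[
\psi\colon D(T')\oplus\langle h/11\rangle\xrightarrow{\ \sim\ }D(S).
\]
The class $h/11$ has square $2/11$. By Lemma~\ref{lem:S0}(1), we may choose the isometry $S\simeq S_0(-1)$ so that $\psi(h/11)=\eta$. Then $\Pic(Y)=(T')^\perp$ consists of the vectors $\frac k{11}h+x$, where $k\in\bZ$ and $x\in S^\vee$ has class $k\eta$. Given $k$, each such $x$ equals $z^\circ$ for a unique $z\in M$ with $s(z)=k\eta$. The square of $\frac k{11}h+z^\circ$ is $\frac1{11}(2k^2-d(z))=\frac23(2k^2-n(z))$, which proves \eqref{eq:pic}.

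Finally, $\psi$ maps $D(T')$ anti-isometrically onto the line $\eta^\perp$. This determines it on $D(T')$ up to a sign, which is absorbed by $-\mathrm{Id}_{T'}$. So the triple $(\Lambda,h,T')$ is unique up to isometry. The line $H^{2,0}$ is one of the two isotropic lines of $T'\otimes\bC$. The reflection of $\Lambda$ in a root of $T'$ exchanges them and fixes $h$. By the Torelli theorem, all pairs $(Y,h)$ as in the statement are isomorphic, and $(X,H)$ is one of them by Proposition~\ref{prop:smooth}.
\end{proof}

From now on we take $(Y,h,g)=(X,H,P)$ and keep the notation $\Lambda,T,T',S$.

\begin{proposition}\label{prop:aut}
We have $\Aut^s_H(X)=\GG$ and $\Lambda^\GG=T$.
\end{proposition}

\begin{proof}
The group $\Aut^s_H(X)$ acts faithfully on $\Lambda$ and trivially on $T=H^2_\trans(X)\oplus\bZ H$. By \eqref{eq:restrict} and Lemma~\ref{lem:S0}(2), its order is at most $660$, and it contains $\GG$. Also $T\subset\Lambda^\GG\subset\Lambda^P=T$.
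\end{proof}

\subsection{The Picard lattice}
Replacing the entries $-1$ of a special word by $\rho$ gives a vector $D\in M$ with $s(D)=\eta$ and $n(D)=5$. By \eqref{eq:pic}, we obtain $55$ classes in $\Pic(X)$ with $\q(D)=-2$ and $\q(H,D)=2$. For $b\in\bF_{11}$, let $D_{0,b}$ and $D_{1,b}$ correspond to the images of $f$ under $j\mapsto9j+b$ and $j\mapsto4j-1+b$. Their supports are $I_0+b$ and $I_1+b$, where
\[
I_0=\{0,1,3,5,7\},\qquad I_1=\{0,4,7,8,10\}.
\]

\begin{proposition}\label{prop:pic}
The classes $D_{0,0},\dots,D_{0,10},D_{1,0},\dots,D_{1,9}$ form a basis of $\Pic(X)$. They have square $-2$, and their only other nonzero products are
\begin{equation}\label{eq:gram}
\begin{aligned}
\q(D_{0,i},D_{0,j})&=1&&\text{if }i-j\equiv\pm1,\pm3\pmod{11},\\
\q(D_{1,i},D_{1,j})&=1&&\text{if }i-j\equiv\pm2,\pm5\pmod{11},\\
\q(D_{0,i},D_{1,j})&=1&&\text{if }i-j\equiv\pm2\pmod{11}.
\end{aligned}
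\end{equation}
All the isomorphisms in Theorem~\ref{thm:main}(4) hold.
\end{proposition}

\begin{proof}
Let $D\ne D'$ be two of the $55$ classes. Suppose that their entries agree at $l$ positions of their common support and differ at $m$. Polarizing \eqref{eq:pic} gives $\q(D,D')=\frac13(4-2l-m)$. This integer is nonnegative, because $D-D'\in S$ has square at most $-4$. So it is $1$ if the supports meet in exactly one point, and $0$ otherwise. The differences that occur exactly once in $I_0-I_0$, $I_1-I_1$ and $I_0-I_1$ are $\{\pm1,\pm3\}$, $\{\pm2,\pm5\}$ and $\{\pm2\}$. This proves \eqref{eq:gram}.

The Gram matrix of all $22$ classes $D_{i,j}$ consists of four circulant blocks. It splits into $2\times2$ matrices indexed by the eleventh roots of unity $\xi$. With $\kappa_j=\xi^j+\xi^{-j}$, the rules $\kappa_i\kappa_j=\kappa_{i+j}+\kappa_{i-j}$ and $\kappa_j=\kappa_{11-j}$ give their determinants:
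\[
\det\begin{pmatrix}\kappa_1+\kappa_3-2&\kappa_2\\\kappa_2&\kappa_2+\kappa_5-2\end{pmatrix}
=2-\kappa_2=|1-\xi^2|^2.
\]
The product over $\xi\ne1$ is $121$, and for $\xi=1$ the eigenvalues are $4$ and $0$. So the principal $21\times21$ minors add up to $484$. They are all equal, because the kernel is spanned by $(\one,-\one)$. Each is therefore $22$. Since $22$ is squarefree and $\Pic(X)$ has rank $21$, the given classes form a basis.

Now consider any even lattice of signature $(1,20)$ and discriminant $22$. Its discriminant form is the sum of a form on $\bZ/2$ and a form on $\bZ/11$. The four possible signatures $\pm1\pm2$ are distinct modulo $8$, so this form is determined. An indefinite even lattice of rank at least $3$ with cyclic discriminant group is determined by its signature and discriminant form \cite[Corollary~1.13.3]{Nik}. Hence $\Pic(X)\simeq U\oplus E_8(-1)^{\oplus2}\oplus L(-1)$ for every positive definite even lattice $L$ of rank $3$ and discriminant $22$. This covers both lattices in the theorem. The other isomorphisms are in Propositions~\ref{prop:unique} and~\ref{prop:aut}.
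\end{proof}

\begin{remark}
The matrix described by \eqref{eq:gram} agrees entry by entry with the Gram matrix printed in \cite{Song}.
\end{remark}

\begin{proposition}\label{prop:hilb}
$X$ is birational to $\Sigma^{[2]}$ for a K3 surface $\Sigma$ with transcendental lattice $L_{11}$.
\end{proposition}

\begin{proof}
Taking $L=L_{11}\oplus(2)$, we see that $\Pic(X)$ has an orthogonal summand $\bZ\delta$ with $\q(\delta)=-2$. The index of $\Pic(X)\oplus T'$ in $\Lambda$ is $11$, which is odd, so $\q(\delta,\Lambda)=2\bZ$. Hence $\Lambda=\delta^\perp\oplus\bZ\delta$, where $\delta^\perp$ is even and unimodular of signature $(3,19)$. By the surjectivity of the period map for K3 surfaces, $\delta^\perp$ is Hodge isometric to $H^2(\Sigma,\bZ)$ for some $\Sigma$. Then $\Lambda$ is Hodge isometric to $H^2(\Sigma,\bZ)\oplus(-2)=H^2(\Sigma^{[2]},\bZ)$, and the Torelli theorem applies.
\end{proof}

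One says that $(X,H)$ is \emph{Hassett special of discriminant $d$} if $H$ lies in a primitive sublattice $K\subset\Pic(X)$ of rank $2$ whose orthogonal complement in $\Lambda$ has discriminant $-d$. As before, $\Lambda$ projects onto $(K^\perp)^\vee$, so $|\disc K|=2d$. For $K=\langle H,z\rangle$ with $\q(H,z)=2k$, this gives
\[
d=2k^2-11\,\q(z).
\]
The possible residues of $d$ modulo $22$ are therefore $0,2,6,8,10,18$. In the model \eqref{eq:pic}, the right side equals $d(z)$.

\begin{proposition}\label{prop:disc}
$(X,H)$ is Hassett special of discriminant $d$ for every $d\ge24$ in these six residue classes.
\end{proposition}

\begin{proof}
It suffices to find $z\in M$ with $d(z)=d$ and $s(z)\in\bZ\eta+11\cE$, two of whose entries differ by a unit of $\cE$. Indeed, subtracting an $\cE$-multiple of $\one$ moves $z$ into the lattice \eqref{eq:pic}, and changes neither $d(z)$ nor the differences of entries. If $\langle H,z\rangle$ were not primitive, then $z$ would lie in $\bZ H+p\Pic(X)$ for some prime $p$, and $p$ would divide all these differences.

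The table treats the least $d\ge24$ in each residue class.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c|c|c}
\text{nonzero entries of }z&s(z)&s(z)\bmod11&|s(z)|^2&n(z)&d(z)\\\hline
1,1,1;\ \rho,\rho&3+2\rho&\eta&19&5&24\\
\rho^2,\rho^2,\rho^4;\ \rho^3,\rho^3&-4+\rho&6\eta&13&5&28\\
\rho^2,\rho^2,\rho^2;\ \rho,\rho^3,\rho^3&-5+4\rho&2\eta&21&6&30\\
\rho^4,\rho^4,\rho^4;\ \rho^5,\rho&1-3\rho&4\eta&7&5&32\\
2\rho,\rho^2,\rho^2;\ \rho,\rho&-2+6\rho&3\eta&28&8&40\\
1,\rho^2,\rho^4;\ \rho^5,\rho^3,\rho&0&0&0&6&44
\end{array}
\]
The entries before the semicolon reduce to $1$, and the others to $-1$. They can thus be placed so that $z$ reduces to $f$ or to $(t-1)f=1-t-t^2-t^3+t^4+t^6$. In each row, the two entries next to the semicolon differ by a unit, the last entry $u$ is a unit, and at least five positions are zero.

Two independent modifications preserve $s(z)$, the reduction of $z$, and the two entries next to the semicolon.
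\begin{itemize}
\item Replace $u$ and one zero by $-\rho u$ and $\theta u$. This adds $3$ to $n(z)$, hence $22$ to $d(z)$.
\item Replace four other zeros by $\theta\alpha,-\theta\alpha,\theta\beta,-\theta\beta$, with $\alpha,\beta\in\cE$. This adds $44(|\alpha|^2+|\beta|^2)$ to $d(z)$.
\end{itemize}
Every nonnegative integer has the form $a^2+3b^2+c^2+3e^2$ (see \cite{Ram}), hence the form $|\alpha|^2+|\beta|^2$. So we can add any nonnegative multiple of $22$ to $d(z)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
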